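# Uniform limit laws in free probability theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

The theorem of Bercovici and Pata matches the weak limits of classical and free convolution powers through a bijection $\nu\leftrightarrow\nu'$ between infinitely divisible laws. We prove a uniform version of this theorem. If $\mu^{*n}$ is within $\delta$ of $\nu$ in the Kolmogorov or the Lévy distance, then $\mu^{\boxplus n}$ is within $C(1/n+1/\log(e/\delta))$ of $\nu'$. The constant is absolute, nothing is assumed about $\mu$, and the bound has the optimal order for all $n$ and $\delta$. We also prove the free analogues of Kolmogorov's two uniform limit theorems with their optimal rates. In particular, every $n$-fold free convolution power is within $C/n$ of a freely infinitely divisible law in total variation.

## 1. Introduction

Let $\mathcal M$ be the set of probability distributions on $\mathbf R$. Addition of independent random variables and addition of free random variables define two convolutions $*$ and $\boxplus$ on $\mathcal M$, whose $n$th powers we write $\mu^{*n}$ and $\mu^{\boxplus n}$. The *Kolmogorov distance* $d_K$ is the uniform distance between distribution functions, and $d_L\le d_K$ is the *Lévy distance*, which metrizes weak convergence. Unless otherwise indicated, $C$ and $c$ are positive absolute constants.

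The infinitely divisible laws of both theories are parametrized by a real number $\gamma$ and a finite positive measure $\sigma$. The classical law $\nu$ and the free law $\nu'$ with parameters $(\gamma,\sigma)$ have Fourier and Voiculescu transforms
$$
\hat\nu(t)=\exp\Big[i\gamma t+\int\Big(e^{itx}-1-\frac{itx}{1+x^2}\Big)\frac{1+x^2}{x^2}\,d\sigma(x)\Big],\qquad
\phi_{\nu'}(w)=\gamma+\int\frac{1+xw}{w-x}\,d\sigma(x).
$$
The bijection $\nu\mapsto\nu'$ carries $*$ to $\boxplus$, commutes with affine maps, and is a homeomorphism [3]. Its probabilistic meaning was found by Bercovici and Pata [5].

1.1. THEOREM. *Let $\mu_n\in\mathcal M$ and $k_1<k_2<\cdots$. Then $\mu_n^{*k_n}\to\nu$ weakly if and only if $\mu_n^{\boxplus k_n}\to\nu'$ weakly.*

Chistyakov and Götze [9] extended this result to infinitesimal arrays, and Anshelevich and Williams [1] to monotone convolution. Bercovici, Wang, and Zhong [7] showed that the free convergence also takes place at the level of densities. Error bounds are known for particular limits or under moment conditions; see [9] and, for recent work, [13], [14], and [17].

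Our main result replaces the passage from classical to free limits by an inequality valid for all measures. Set
$$
\omega(\delta)=\frac1{\log(e/\delta)},\quad 0<\delta\le1,\qquad \omega(0)=0 .
$$

1.2. THEOREM. *Let $d$ be either $d_K$ or $d_L$. For every $\mu\in\mathcal M$, every $*$-infinitely divisible $\nu$, and every $n\ge1$,*
$$
d(\mu^{\boxplus n},\nu')\le C\Big(\frac1n+\omega\big(d(\mu^{*n},\nu)\big)\Big).
$$
*Moreover, for every $n\geq1$ and $\delta\in[0,1]$ there exist $\mu$ and $\nu$ with $d(\mu^{*n},\nu)\le\delta$ and $d(\mu^{\boxplus n},\nu')\ge c(1/n+\omega(\delta))$.*

Thus $\nu$ may vary with $n$, and neither convergence nor tightness is required. For $d_K$ we prove the inequality for summands with different distributions as well (Theorem 5.2). It follows that $\nu\mapsto\nu'$ is uniformly continuous, with modulus of continuity of exact order $\omega$. The inverse map is not uniformly continuous, and there is no analogous inequality in the opposite direction.

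When no limit law is available, one can still ask how close a convolution power is to the whole class of infinitely divisible laws. Kolmogorov [15] proved that in the classical case the distance $d_K$ tends to zero uniformly in $\mu$, and Arak found the exact order $n^{-2/3}$ (see [2]). In total variation the distance need not tend to zero, even for fixed $\mu$ [20].

The free problem was raised by Chistyakov and Götze [10], [11]. They proved convergence to zero in $d_K$ at a rate depending on $\mu$. Their bound of order $1/n$ assumes a finite fourth moment and depends on that moment. The following result settles the uniform problem.

1.3. THEOREM. *For every $\mu\in\mathcal M$ and $n\ge80$ there is a $\boxplus$-infinitely divisible law $\rho$ such that*
$$
|\mu^{\boxplus n}(S)-\rho(S)|\le\frac{20}{n}\,\rho(S)\qquad\text{for every Borel set } S .
$$
*For every $n\ge2$ there is $\mu\in\mathcal M$ such that $d_K(\mu^{\boxplus n},\rho)\ge c/n$ for all $\boxplus$-infinitely divisible $\rho$.*

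Kolmogorov's second uniform theorem concerns unequal summands. Given $\mu_1,\dots,\mu_n\in\mathcal M$ and real numbers $a_j$, the *accompanying law* with centers $a_j$ is the $*$-infinitely divisible law $\alpha$ defined by
$$
\log\hat\alpha(t)=\sum_j\big(ia_jt+e^{-ia_jt}\hat\mu_j(t)-1\big).
$$

1.4. THEOREM. *Let $0<\varepsilon<1$. Assume that each $\mu_j$ gives mass at least $1-\varepsilon$ to an interval of length $\varepsilon$, and let $a_j$ be its conditional mean on that interval. Then*
$$
d_L(\mu_1\boxplus\cdots\boxplus\mu_n,\alpha')\le C\varepsilon .
$$
*The order $\varepsilon$ cannot be improved by any other choice of a $\boxplus$-infinitely divisible law.*

Under the same hypotheses, Zaitsev and Arak [21] proved that $d_L(\mu_1*\cdots*\mu_n,\alpha)\le C\varepsilon\log(e/\varepsilon)$, and there the logarithm is necessary. A single pair $(\gamma,\sigma)$ therefore approximates both sums. Since $\nu\mapsto\nu'$ is a homeomorphism, this is a quantitative form of both implications of Theorem 1.1, and of their extension to arrays.

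Section 2 contains estimates for subordination functions and the upper bound of Theorem 1.3. Accompanying laws are treated in Section 3. In Section 4 we compare the Lévy-Hinčin data of nearby classical laws. This comparison leads in Section 5 to the inequality of Theorem 1.2. The lower bounds are proved in Section 6.

## 2. Cauchy transforms and subordination

For $\mu\in\mathcal M$ and $z$ in the upper half-plane $\mathbf C^+$, put
$$
G_\mu(z)=\int\frac{d\mu(x)}{z-x},\qquad F_\mu=\frac1{G_\mu},\qquad h_z(x)=\arg(z-x)\in(0,\pi),\qquad \Theta_\mu(z)=\int h_z\,d\mu .
$$
We have $\Im F_\mu(z)\ge\Im z$. The measure $\mu$ is $\boxplus$-infinitely divisible precisely when $\phi_\mu(w)=F_\mu^{-1}(w)-w$ extends analytically to $\mathbf C^+$ with nonpositive imaginary part [6]. The function $\Theta_\mu$ is the Poisson integral of $x\mapsto\pi\mu((x,\infty))$, and
$$
\sup_{\mathbf C^+}|\Theta_\mu-\Theta_\nu|=\pi d_K(\mu,\nu),\qquad d\Theta_\mu=\Im(G_\mu\,dz).\tag{2.1}
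$$

We use the standard perturbation inequalities for selfadjoint operators affiliated with a tracial $W^*$-probability space [6]. Adding an operator of norm $r$ displaces the distribution function horizontally by at most $r$. Adding an operator whose support projection has trace $p$ changes the distribution by at most $p$ in $d_K$. Free convolution with a fixed measure is a contraction for $d_K$ and $d_L$.

The spread of $\mu$ at the scale $r\ge0$ will be measured by
$$
D_r(\mu)=\min_{a\in\mathbf R}\int\min\{1,(x-a)^2/r^2\}\,d\mu(x),
$$
where for $r=0$ the integrand is the indicator of $\{x\ne a\}$. This is a continuous nonincreasing function of $r\in[0,\infty)$ which tends to zero at infinity. A minimizing point $a$ will be called an *$r$-center* of $\mu$. It satisfies
$$
\int_{|x-a|\le r}(x-a)\,d\mu(x)=0.\tag{2.2}
$$
Indeed, for $r>0$ and $B=[a-r,a+r]$, the quadratic function $a'\mapsto r^{-2}\int_B(x-a')^2d\mu+\mu(\mathbf R\setminus B)$ majorizes the function being minimized and agrees with it at $a$.

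Fix $\mu_1,\dots,\mu_n\in\mathcal M$ and $t=(t_1,\dots,t_n)\in(0,1]^n$, and set
$$
\lambda_j=t_j\mu_j+(1-t_j)\delta_0,\qquad \rho_t=\lambda_1^{\boxplus1/t_1}\boxplus\cdots\boxplus\lambda_n^{\boxplus1/t_n},\qquad F=F_{\rho_t},\quad G=G_{\rho_t}.
$$
Subordination for free convolutions [8], [9] and for real convolution powers [4] provides analytic maps $\zeta_j:\mathbf C^+\to\mathbf C^+$, with $\zeta_j(iy)/iy\to1$ as $y\to\infty$, such that
$$
F=F_{\lambda_j}\circ\zeta_j,\qquad z-F=\sum_j\frac{\zeta_j-F}{t_j}.
$$
Define
$$
u_j=\int\frac{x}{\zeta_j-x}\,d\mu_j(x),\qquad q_j=\frac1{t_j}\Big(1-\frac{\Im\zeta_j}{\Im F}\Big)\ge0 .
$$
The subordination relations give
$$
\zeta_jG=1+t_ju_j,\qquad zG=1+\sum_ju_j,\qquad \sum_jq_j<1.\tag{2.3}
$$

In the proofs of the next two lemmas we fix $z$ and drop the index $j$. Put $g(x)=F/(\zeta-x)$ and $e=\zeta-F=tuF$. Then
$$
g(x)-1=\frac{x-e}{F-(x-e)}=\frac{x\,g(x)}F-tu\,g(x).\tag{2.4}
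$$
Since $\int g\,d\lambda=1$ and $\int|g|^2d\lambda=\Im F/\Im\zeta$, we have
$$
\int|g-1|^2\,d\lambda=\frac{tq}{1-tq},\tag{2.5}
$$
which is at most $2tq$ when $q\le1/2$.

The first lemma is a uniform counterpart of the lower bound for subordination functions used in [10].

2.1. LEMMA. *If $\sum_jD_r(\mu_j)\ge8$, then $|F|>r$ on $\mathbf C^+$.*

*Proof.* By (2.4), $|g(x)-1|\ge\frac12\min\{1,|x-\Re e|/|F|\}$. If $q\le1/2$, then (2.5) and the inequality $\lambda\ge t\mu$ give $D_{|F|}(\mu)\le8q$. This inequality is trivial if $q>1/2$. Hence $\sum_jD_{|F|}(\mu_j)<8$ by (2.3). $\square$

2.2. LEMMA. *Let $B$ be an interval with $0\in B\subset[-\tau,\tau]$. Assume that $\int_Bx\,d\mu_j=0$ and $\mu_j(\mathbf R\setminus B)\le p\le1/10$, and set $m=\int_Bx^2d\mu_j$. At every point where $q_j\le1/2$,*
$$
|u_j|^2\le8q_j\big(p+m|F|^{-2}\big).
$$
*If in addition $p+m|F|^{-2}\le1/16$, then $|u_j|\le1/2$ and*
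$$
|u_j|\,|\Im u_j|\le Cq_j\big(p+\tau|\Im G|\big).
$$

*Proof.* Use (2.4) on $B$ in the identity $\int(g-1)\,d\lambda=0$. This gives
$$
tu\int_Bg\,d\lambda=\int_B\frac xF\,(g-1)\,d\lambda+\int_{\mathbf R\setminus B}(g-1)\,d\lambda .
$$
By the Schwarz inequality, the right side has modulus at most $t\,(2q)^{1/2}(p+m|F|^{-2})^{1/2}$. Also $|\int_Bg\,d\lambda|\ge1-p-\sqrt p\ge1/2$. The first estimate follows.

Under the additional hypothesis we have $|u|^2\le q/2\le1/4$. In $L^2(\mu)$ we have $\|g-1\|\le\sqrt{2q}$ and $\|g\|\le2$, so $\|xg/F\|\le4\sqrt q$ by (2.4). Therefore
$$
|\Im u|\le\frac{\Im\zeta}{|F|}\int\Big|\frac{xg}F\Big|\,|g|\,d\mu\le8\sqrt q\,|F|\,|\Im G| .
$$
If $\tau^2\le p|F|^2$, then $|u|\,|\Im u|\le|u|^2\le16qp$. Otherwise $|u|\le4\sqrt q\,\tau/|F|$, and $|u|\,|\Im u|\le32q\tau|\Im G|$. $\square$

*Proof of the first part of Theorem 1.3.* Let $\tau=\inf\{r>0:nD_r(\mu)\le8\}$, and translate $\mu$ so that $0$ is a $\tau$-center. Take $\mu_j=\mu$ and $t_j=1$ for all $j$. The functions $\zeta_j$ coincide, so $q<1/n$.

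If $\tau>0$, then $nD_\tau(\mu)=8$. Thus $|F|>\tau$ in all cases, by Lemma 2.1. By (2.2), Lemma 2.2 applies with $B=[-\tau,\tau]$ and $p=\mu(\mathbf R\setminus B)$. It yields $|u|^2\le8qD_\tau(\mu)$, and hence $|u|\le8/n$ on $\mathbf C^+$.

Let $\rho$ be the law with $F_\rho=\zeta$. As is well known (see [4], [11]), $\rho$ is $\boxplus$-infinitely divisible, because $\phi_\rho(w)=(n-1)(w-F_\mu(w))$. Now
$$
\frac{\Im G_{\mu^{\boxplus n}}}{\Im G_\rho}=\frac{|\zeta|^2}{|F|^2}\,\frac{\Im F}{\Im\zeta}=\frac{|1+u|^2}{1-q}\in\Big[1-\frac{20}n,\,1+\frac{20}n\Big]
$$
throughout $\mathbf C^+$. Stieltjes inversion gives $(1-20/n)\rho\le\mu^{\boxplus n}\le(1+20/n)\rho$. $\square$

## 3. Accompanying laws

The measures $\rho_t$ join $\mu_1\boxplus\cdots\boxplus\mu_n$ to $\alpha'$, where $\alpha$ is the accompanying law with centers $a_j=0$. We begin by differentiating this family.

3.1. LEMMA. *Assume that the $\mu_j$ have compact support. Then $\rho_t\to\alpha'$ weakly as $t\to0$. The functions $u_j$ and $q_j$ are continuous in $(t,z)$, the function $\Theta=\Theta_{\rho_t}(z)$ is continuously differentiable, and*
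$$
|\partial\Theta/\partial t_j|\le2|u_j|\,|\Im u_j|\qquad\text{whenever }|u_j|\le1/2 .
$$

*Proof.* Let $M_j(\zeta)=\int x(\zeta-x)^{-1}d\mu_j(x)$. For $s$ near $[0,1]$ and $y$ near $0$, the equation $U=M_j((1+sU)/y)$ has a unique small solution $U_j(s,y)$. This solution is analytic, and implicit differentiation gives
$$
\partial_sU_j=-\frac{yU_j}{1+sU_j}\,\partial_yU_j .
$$
By (2.3), for $|z|$ large independently of $t$ we have $u_j=U_j(t_j,G)$, and $G$ is determined by $zG=1+\sum_jU_j(t_j,G)$. At $t=0$ this is the equation for $G_{\alpha'}$, which proves the first assertion. The functions $G$ and $\zeta_j$ are continuous in $t$ for large $z$, hence jointly continuous for all $z\in\mathbf C^+$ by Vitali's theorem.

Differentiating the equation for $G$ with respect to $t_j$ and $z$, we find
$$
\frac{\partial G}{\partial t_j}=-\frac{G'}{G}\,\partial_sU_j=\frac{u_ju_j'}{1+t_ju_j}.
$$
Put $\Psi(v)=v-\log(1+v)$. Integration from $z=\infty$ gives
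$$
\frac{\partial}{\partial t_j}\int\log(z-x)\,d\rho_t(x)=t_j^{-2}\,\Psi(t_ju_j)
$$
for large $z$. Since $1+t_ju_j=\zeta_j/F\notin(-\infty,0]$, the right side is analytic in $\mathbf C^+$ and jointly continuous. The identity, integrated in $t_j$, therefore extends to all of $\mathbf C^+$.

Finally, for $|v|\le1/2$ we have $|\Psi'(v)|\le2|v|$, and $\Psi(v)$ is real when $v$ is real. Thus $|\Im\Psi(v)|\le2|v|\,|\Im v|$. $\square$

Lemma 2.2 gives no information when $q_j>1/2$. The next lemma will take care of such indices.

3.2. LEMMA. *Assume that $|F|>r>0$ on $\mathbf C^+$ and that $\mu_j$ is supported in $[-r/10,r/10]$. Then, on $\mathbf C^+$,*
$$
q_j\le\frac19,\qquad |u_j|\le\frac5{2r}\int|x|\,d\mu_j\le\frac14 .
$$

*Proof.* If $|\zeta|\ge r/2$, then $|x/(\zeta-x)|\le5|x|/(2r)\le1/4$ on the support of $\lambda_j$, and so $|F_{\lambda_j}(\zeta)|\le4|\zeta|/3$. The connected unbounded set $\zeta_j(\mathbf C^+)$ therefore misses the circle $|\zeta|=r/2$, and must lie outside it. This proves the bound for $u_j$. By (2.5),
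$$
t_jq_j\le\int|g-1|^2d\lambda_j\le\int|g-g(0)|^2d\lambda_j=t_j\Big|\frac F{\zeta_j}\Big|^2\int\Big|\frac x{\zeta_j-x}\Big|^2d\mu_j\le\frac{t_j}9 .\qquad\square
$$

The centering by truncated means in the following theorem is that of the classical theory [16], [2].

3.3. THEOREM. *Let $\tau\ge0$, and let $B_j$ be intervals such that $0\in B_j\subset[-\tau,\tau]$ and $\int_{B_j}x\,d\mu_j=0$. Set $\rho=\mu_1\boxplus\cdots\boxplus\mu_n$.*

(1) *If $\mu_j(\mathbf R\setminus B_j)\le p$ for all $j$, then for all real $x$,*
$$
\alpha'((-\infty,x-C\tau])-Cp\le\rho((-\infty,x])\le\alpha'((-\infty,x+C\tau])+Cp .
$$

(2) *Assume that $B_j=[-\tau,\tau]$ and $\int\min\{1,x^2/\tau^2\}\,d\mu_j\le\varepsilon$ for all $j$. If $\tau=0$ or $\sum_jD_\tau(\mu_j)>9$, then $d_K(\rho,\alpha')\le C\varepsilon$.*

*Proof.* For large $R$, moving the mass outside $[-R,R]$ to $\pm R$ preserves the hypotheses. The conclusions pass to weak limits, so we may assume that the supports are compact.

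(1) We may assume that $p\le1/20$. Adjoin sixteen summands equal to $(\delta_{-10\tau}+\delta_{10\tau})/2$, whose parameters will stay equal to $1$. This displaces both distribution functions by at most $160\tau$. By Lemma 2.1 it ensures that $|F|>10\tau$, whatever the other summands are. Lemmas 2.2 and 3.1 then give an absolute constant $C_1$ such that
$$
|\partial\Theta/\partial t_j|\le C_1q_j\big(p+\tau|\Im G|\big)\qquad\text{whenever }q_j\le1/2.\tag{3.1}
$$

Fix $z\in\mathbf C^+$ and $t_0\in(0,1)$. For $0\le s\le2$ set $z(s)=z+C_1\tau s$ and $t_j(s)=\max\{y_j(s),t_0\}$, where
$$
y_j(0)=1,\qquad y_j'(s)=-\max\{0,\,1-2q_j(t(s),z(s))\},\qquad 1\le j\le n .
$$
A solution exists by Peano's theorem. A coordinate moves only while $q_j<1/2$, and then with speed at most one. Since $\Im G<0$, relations (2.1), (2.3), and (3.1) show that along this path
$$
\frac{d\Theta}{ds}\le C_1\tau\,\Im G+C_1\big(p+\tau|\Im G|\big)=C_1p
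$$
almost everywhere.

If $t_j(2)>t_0$, then $\int_0^2q_j\,ds>1/2$. By (2.3) there are at most three such indices, and we treat them one at a time.

Replace $\mu_j$ by its image under $x\mapsto x\mathbf 1_{B_j}(x)$. This alters a variable with distribution $\lambda_j$ on a projection of trace at most $t_jp$. The law $\lambda_j^{\boxplus1/t_j}$ is obtained by compressing that variable with a free projection of trace $t_j$ and rescaling [18]. It therefore changes by at most $p$ in $d_K$, and $\Theta$ changes by at most $\pi p$.

For the modified family we have $q_j\le1/9$ everywhere, by Lemma 3.2 (if $\tau=0$, then $q_j=0$). We can thus lower $t_j$ to $t_0$ at unit speed while $z$ keeps moving, with the same bound on $d\Theta/ds$. We then restore $\mu_j$, at a further cost of $\pi p$.

Since $\Theta$ is decreasing in $\Re z$, the outcome is
$$
\Theta_{\rho_{(t_0,\dots,t_0)}}(z+5C_1\tau)\le\Theta_{\rho_{(1,\dots,1)}}(z)+Cp .
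$$
Moving $z$ to the left gives in the same way
$$
\Theta_{\rho_{(t_0,\dots,t_0)}}(z-5C_1\tau)\ge\Theta_{\rho_{(1,\dots,1)}}(z)-Cp .
$$
Let $t_0\to0$ and then $\Im z\to0$ to obtain (1).

(2) The case $\tau=0$ is contained in (1), so assume that $\tau>0$ and $\varepsilon\le1/16$. We repeat the argument with $z$ fixed and without additional summands. Lemma 2.1 gives $|F|>\tau$, even after one of the $\mu_j$ has been modified. Lemmas 2.2 and 3.1 give $|\partial\Theta/\partial t_j|\le16\varepsilon q_j$ when $q_j\le1/2$. Hence $\Theta$ changes by at most $32\varepsilon$ along the path.

For each of the at most three remaining indices, use the map $x\mapsto x\mathbf 1_{\{|x|\le\tau/10\}}$, which moves mass at most $100\varepsilon$. For the modified measure Lemma 3.2 gives $|u_j|\le1/4$ and $|u_j|^2\le7\varepsilon$. Lowering $t_j$ therefore changes $\Theta$ by at most $14\varepsilon$. The total change is at most $C\varepsilon$, and (2.1) concludes the proof. $\square$

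The inequality of Theorem 1.4 is part (1), applied with $p=\tau=\varepsilon$ to the translates of the $\mu_j$ by $-a_j$.

## 4. The Lévy-Hinčin formula and logarithms of measures

The arguments of this section are classical in nature. For a finite measure $X$, let $\|X\|$ be its total variation norm, and put
$$
|X|_K=\sup_x|X((-\infty,x])|,\qquad X(f)=\int f\,dX .
$$
Products and power series of measures refer to $*$, with unit $1=\delta_0$. We have $|XY|_K\le|X|_K\|Y\|$. If $X(\mathbf R)=0$, then $|X(f)|\le|X|_K\operatorname{Var}f$.

Fix a real even Schwartz function $\kappa$ such that $\hat\kappa=1$ on $[-1,1]$ and $\hat\kappa=0$ outside $[-2,2]$. Write $\kappa_S(x)=S\kappa(Sx)$, and identify integrable functions with measures. Let $\mathcal B_S$ consist of the real bounded functions whose Fourier transform is supported in $[-S,S]$ and for which
$$
N(f)=\|f\|_\infty+\|f'\|_1+\sup_{x>0}x\big(|f(x)-f(\infty)|+|f(-x)-f(-\infty)|\big)<\infty .
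$$

In the absence of tightness, closeness in $d_K$ does not imply closeness of Fourier transforms. We get around this by a factorization of Wiener-Hopf type.

4.1. LEMMA. *Let $S,M\ge1$, $\eta>0$, and $\gamma\in\mathbf R$. Let $X$ be a real measure with $X(\mathbf R)=0$, $\|X\|\le M$, and*
$$
|\kappa_S(\delta_\gamma e^X-1)|_K\le\eta^2 .
$$
*If $Se^{2M}\sqrt\eta$ is less than a suitable absolute constant, then $|\gamma|\le M+1$ and*
$$
|\gamma f'(0)+X(f)|\le CSe^{2M}\sqrt\eta\;N(f),\qquad f\in\mathcal B_S .
$$

*Proof.* By reflection we may assume that $\gamma\ge0$. Let $X_+$ and $X_-$ be the restrictions of $X$ to $[0,\infty)$ and $(-\infty,0)$. The measures $P_+=\delta_\gamma e^{X_+}$ and $P_-=e^{-X_-}$ are supported on opposite closed half-lines. They have equal masses, their norms are at most $e^M$, and $|\kappa_S(P_+-P_-)|_K\le e^M\eta^2$.

Let $g$ be one of the functions
$$
g_t(x)=e^{itx-\eta|x|}\quad(|t|\le S),\qquad g_*(x)=\min\{1,e^{\eta x}\}.
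$$
Then $\operatorname{Var}g\le4S/\eta$. Also $\|\kappa_S*g-g\|_\infty\le C\eta$, because $|g|$ has Lipschitz constant $\eta$ and $\hat\kappa_S=1$ on $[-S,S]$. Hence $|P_+(g)-P_-(g)|\le CSe^M\eta$.

The function $g$ is multiplicative on each half-line, so $P_+(g)=g(\gamma)e^{X_+(g)}$ and $P_-(g)=e^{-X_-(g)}$. With $\eta_1=Se^{2M}\eta$, we obtain
$$
|g(\gamma)e^{X(g)}-1|\le C\eta_1 .
$$
The number $X(g_*)$ is real. The function $\gamma(it-\eta)+X(g_t)$ is continuous in $t$ and real at $t=0$. Both are therefore $O(\eta_1)$. Taking $t=1$ gives $\gamma\le M+1$, and consequently
$$
|X(g_*)|\le C\eta_1,\qquad|i\gamma t+X(g_t)|\le C\eta_1\quad(|t|\le S).\tag{4.1}
$$

Assume that $N(f)=1$. We have, uniformly on $\mathbf R$,
$$
(1-g_0)f=f(-\infty)(1-g_*)+f(\infty)(g_*-g_0)+O(\eta),
$$
so $|X((1-g_0)f)|\le C\eta_1$ by (4.1). Write $f'(x)=\int_{-S}^Se^{itx}\psi(t)\,dt$, where $|\psi|\le1$. Then
$$
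\gamma f'(0)+X(g_0f)=f(0)X(g_0)+\int_{-S}^S\big[i\gamma t+X(g_t)-X(g_0)\big]\frac{\psi(t)}{it}\,dt .
$$
The bracket has modulus at most $C\min\{\eta_1,M|t|/\eta\}$. Splitting the integral at $|t|=\eta^2$, we bound the right side by $C\eta_1\log(1/\eta)\le CSe^{2M}\sqrt\eta$. $\square$

The *generator* of the $*$-infinitely divisible law $\nu$ with parameters $(\gamma,\sigma)$ is the functional
$$
Af=\gamma f'(0)+\int\Big(f(x)-f(0)-\frac{xf'(0)}{1+x^2}\Big)\frac{1+x^2}{x^2}\,d\sigma(x)
$$
on bounded $C^2$ functions. The Lévy measure of $\nu$ is $d\Pi=(1+x^2)x^{-2}d\sigma$ on $\mathbf R\setminus\{0\}$. We have
$$
\log\hat\nu(t)=A(e^{itx}),\qquad\phi_{\nu'}(w)=w^2A\Big(\frac1{w-x}\Big).\tag{4.2}
$$

Denote the generator and Lévy measure of $\nu$ by $A_1$ and $\Pi_1$. Those of the accompanying law with centers zero are $A_0f=\sum_j\int(f-f(0))\,d\mu_j$ and $\Pi_0=\sum_j\mu_j$, restricted to $\mathbf R\setminus\{0\}$. Put $A_s=(1-s)A_0+sA_1$.

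For the rest of this section we assume that
$$
\int\min\{1,x^2\}\,d\mu_j\le\varepsilon_j,\qquad\Big|\int_{[-1,1]}x\,d\mu_j\Big|\le\varepsilon_j,\qquad\sum_j\varepsilon_j\le K,\qquad\sigma(\mathbf R)\le K,\tag{4.3}
$$
and that, for some $T\ge1$,
$$
\max_j\varepsilon_j\le\theta T^{-2},\qquad d_K(\mu_1*\cdots*\mu_n,\nu)\le e^{-T^2/\theta}.\tag{4.4}
$$
Here $\theta>0$ is sufficiently small in terms of $K$. The constants $C$ may depend on $K$, but not on $\theta$.

Fix $w\in\mathbf C^+$ with $|w|=1$, and set
$$
b=\frac1{12},\qquad\ell(x)=\big(T^{-2}+|x-w|^2\big)^{1/2},\qquad\beta_i=\int_{|x|>b}(T\ell)^{-2}\,d\Pi_i .
$$
The function $\ell$ is $1$-Lipschitz, is at least $1/2$ on $[-6b,6b]$, and satisfies
$$
\ell(x+y)\le(1+T|y|)\,\ell(x).\tag{4.5}
$$

4.2. LEMMA. *We have $|\gamma|\le C$. If $f\in\mathcal B_{2T}$, $N(f)\le1$, and $|f^{(k)}|\le\ell^{-k}$ for $0\le k\le4$, then*
$$
|A_1f-A_0f|\le CT^{-2}+C\theta\beta_0 .
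$$

*Proof.* Write $\mu_j-1=U_j+W_j$, where
$$
U_j(g)=\int_{|x|\le b}(g-g(0))\,d\mu_j,\qquad W_j(g)=\int_{|x|>b}(g-g(0))\,d\mu_j .
$$
By (4.3), the norm of $W_j$ and the first two moments of $U_j$ are $O(\varepsilon_j)$.

Let $v$ be either of the submultiplicative weights
$$
v_1(y)=T^{\min\{4,|y|/b\}},\qquad v_2(y)=(1+T|y|)^2,
$$
and let $\|Z\|_v=\int v\,d|Z|$. By convexity, $v_1(y)\le1+T|y|/b$ on $[-b,b]$. Thus $v\le C(1+T|y|)^2$ on $[-b,b]$, and $v\le C(1+T|y|)^4$ everywhere. For $\chi=\kappa_{4T}$ it follows that $\|\chi^{(k)}\|_v\le CT^k$ for $k\le2$, and that
$$
\|\chi(\cdot-x)-\chi+x\chi'\|_v\le CT^2x^2,\qquad|x|\le b .
$$
Here one uses Taylor's formula when $|x|\le1/T$, and the triangle inequality otherwise. Consequently
$$
\|\chi U_j\|_v\le CT^2\varepsilon_j\le\tfrac14,\qquad\|\chi W_j\|\le C\varepsilon_j\le\tfrac14 .
$$

We can thus define $X_0=\sum_j\log(1+\chi U_j+\chi W_j)$. Let $X_1$ be the measure determined by $X_1(g)=A_1(\chi*g)-\gamma(\chi*g)'(0)$. Both measures are real, with mass zero and norm at most $CT^2$. Since $\hat\chi=1$ on the support of $\hat\kappa_{2T}$,
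$$
\kappa_{2T}\,e^{X_0}=\kappa_{2T}\,\mu_1\cdots\mu_n,\qquad\kappa_{2T}\,\delta_\gamma e^{X_1}=\kappa_{2T}\,\nu .
$$
Subtract these identities and multiply by $e^{-X_0}$ to get
$$
|\kappa_{2T}(\delta_\gamma e^{X_1-X_0}-1)|_K\le Ce^{CT^2-T^2/\theta}.
$$
For small $\theta$, Lemma 4.1 applies with $S=2T$, $M=CT^2$, and $\eta=e^{-T^2/(4\theta)}$. As $\chi*f=f$, it gives
$$
|A_1f-X_0(f)|\le CT^{-2}.\tag{4.6}
$$
Condition (4.4) remains true with $T$ replaced by $1$, and the same construction then gives $|\gamma|\le C$.

It remains to compare $X_0(f)$ with $A_0f=\sum_j(U_j+W_j)(f)$. Fix $j$, and put $U=\chi U_j$ and $W=\chi W_j$. Expanding $\log(1+U)+\log(1+W(1+U)^{-1})$, we get
$$
\log(1+U+W)-U-W=U^2Z_1+UWZ_2+W^2Z_3 .
$$
Here $Z_1$ and $Z_2=-(1+U)^{-1}$ are power series in $U$ alone, and $\|Z_1\|_{v_1}$, $\|Z_2\|_{v_2}$, $\|Z_3\|$ are at most $C$. When the identity is applied to $f$, the displayed factors $U$ and $W$ outside the logarithm can be replaced by $U_j$ and $W_j$.

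The third term contributes $O(\varepsilon_j^2)$. For the other two, write $(Z\cdot f)(x)=\int f(x+y)\,dZ(y)$. Taylor's formula gives
$$
|(U_j^2\cdot f)(y)|\le C\varepsilon_j^2\max_{2\le k\le4}\ \sup_{|x-y|\le2b}|f^{(k)}(x)|\le C\varepsilon_j^2\,v_1(y).
$$
Indeed, the derivatives are $O(1)$ when $|y|\le4b$ and are always at most $T^4$. The first term therefore contributes $O(\varepsilon_j^2)$ as well.

Next, $|f(x+y)-f(x)-yf'(x)|\le Cy^2\ell(x)^{-2}$ for all $x$ and $y$. This follows from Taylor's formula if $|y|\le\ell(x)/2$, and term by term otherwise. Hence $|U_j\cdot f|\le C\varepsilon_j(1+\ell^{-2})$. By (4.5) and the bound on $\|Z_2\|_{v_2}$, the same estimate holds for $(Z_2U_j)\cdot f$. The second term thus contributes at most
$$
C\varepsilon_j\Big(\varepsilon_j+\int_{|x|>b}\ell^{-2}\,d\mu_j\Big).
$$
Summing over $j$ gives $|X_0(f)-A_0f|\le CT^{-2}+C\theta\beta_0$. Together with (4.6), this proves the lemma. $\square$

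The function $h_w$ approaches a step function as $w$ approaches the real axis. The next result handles it uniformly in $w$. Its hypothesis is exactly the one that free convolution will supply.

4.3. PROPOSITION. *If $A_s(x^2/|w-x|^2)\le1$ for some $s\in[0,1]$, then*
$$
|A_1h_w-A_0h_w|\le CT^{-2}.
$$

*Proof.* Write $h=h_w$ and $f_1=\kappa_T*h$. We have $|h^{(k)}(x)|\le C|x-w|^{-k}$ for $0\le k\le6$. For $k\le4$, the difference between $h(x+y)$ and its Taylor polynomial of degree $k+1$ at $x$ is therefore at most $C(|y|/|x-w|)^{k+2}$, for all real $y$. Convolution with $\kappa_T$ fixes polynomials, so
$$
|(f_1-h)^{(k)}(x)|\le CT^{-2}|x-w|^{-k-2}.\tag{4.7}
$$
We also have $|f_1^{(k)}|\le CT^k$. It follows that
$$
|f_1^{(k)}|\le C\ell^{-k},\qquad N(f_1)\le C,\qquad|f_1-h|\le C(T\ell)^{-2}.
$$

Let $f_2$ be the convolution of $(T\ell)^{-2}$ with the nonnegative kernel $T\kappa(Tx/2)^2$. By (4.5),
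$$
f_2\ge c(T\ell)^{-2},\qquad|f_2^{(k)}|\le CT^{-2}\ell^{-2-k}\le C\ell^{-k},\qquad N(f_2)\le C .
$$
Both functions belong to $\mathcal B_{2T}$, so Lemma 4.2 gives
$$
|(A_1-A_0)f_1|+|(A_1-A_0)f_2|\le CT^{-2}+C\theta\beta_0 .\tag{4.8}
$$

The parameters of $A_0$ and $A_1$ are bounded, by (4.3) and Lemma 4.2. Hence, if $f$, $f'$, and $f''$ are $O(T^{-2})$ on $[-b,b]$,
$$
A_if=\int_{|x|>b}f\,d\Pi_i+O(T^{-2}),\qquad i=0,1.\tag{4.9}
$$
This applies to $f_2$ and, by (4.7), to $h-f_1$.

The hypothesis implies that $(1-s)\beta_0+s\beta_1\le(bT)^{-2}$, and so $A_sf_2\le CT^{-2}$. By (4.8) and (4.9),
$$
\beta_i\le CA_if_2+CT^{-2}\le CT^{-2}+C\theta\beta_0,\qquad i=0,1 .
$$
For small $\theta$ we conclude that $\beta_0+\beta_1\le CT^{-2}$. Now (4.9) gives $|A_i(h-f_1)|\le CT^{-2}$, and (4.8) finishes the proof. $\square$

## 5. The transfer of limit laws

We first express the difference between two freely infinitely divisible laws in terms of the classical generators.

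5.1. LEMMA. *Let $A_0$ and $A_1$ be generators, let $\nu_s$ be the law with generator $A_s=(1-s)A_0+sA_1$, and put $w_s=F_{\nu_s'}(z)$ for $z\in\mathbf C^+$. Then $A_s(x^2/|w_s-x|^2)<1$, and*
$$
\Theta_{\nu_1'}(z)-\Theta_{\nu_0'}(z)=\int_0^1(A_1-A_0)h_{w_s}\,ds .
$$

*Proof.* Write $\phi_s=\phi_{\nu_s'}$. We have $w_s+\phi_s(w_s)=z$. Taking imaginary parts gives
$$
A_s\Big(\frac{x^2}{|w_s-x|^2}\Big)=\int\frac{1+x^2}{|w_s-x|^2}\,d\sigma_s(x)=1-\frac{\Im z}{\Im w_s}<1.\tag{5.1}
$$
Since $(1+\phi_s'(w_s))\,\partial_zw_s=1$, the implicit function theorem gives $\partial_sw_s=-(\phi_1-\phi_0)(w_s)\,\partial_zw_s$. By (4.2),
$$
\partial_sG_{\nu_s'}(z)=\partial_zw_s\cdot(A_1-A_0)\Big(\frac1{w_s-x}\Big).
$$
By (2.1), the two sides of the asserted identity have the same differential in $z$. Both tend to zero when $z=iy$ and $y\to\infty$. For the right side this follows from dominated convergence, since $\Im w_s\ge y$. $\square$

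To find the scale at which Section 4 applies, we use the concentration function $Q(\mu,r)=\sup_x\mu([x,x+r])$, $r>0$. For a law $\nu$ with generator $A$, set $V_r(\nu)=A(x^2/(r^2+x^2))$. This is a nonincreasing function of $r$. Esseen's inequalities ([12]; see also [19, Chap. III]) give
$$
Q(\mu_1*\cdots*\mu_n,r)\le C\Big(\sum_jD_r(\mu_j)\Big)^{-1/2},\qquad Q(\nu,r)\le CV_r(\nu)^{-1/2}.\tag{5.2}
$$
The first is usually stated with the larger numbers $\iint\min\{1,(x-y)^2/r^2\}\,d\mu_j\,d\mu_j$ in place of $D_r(\mu_j)$.

In the other direction, for every $M$ there is $c(M)>0$ with the following properties.

(i) If $V_r(\nu)\le M$, then $Q(\nu,r)\ge c(M)$.

(ii) If the numbers $\int\min\{1,x^2/r^2\}\,d\mu_j$ are at most $1/2$ and their sum is at most $M$, then $Q(\mu_1*\cdots*\mu_n,r)\ge c(M)$.

Indeed, with probability at least $e^{-2M}$ no jump (respectively, no summand) exceeds $r$ in modulus. Conditionally on this event the variance is at most $2Mr^2$, and Chebyshev's inequality applies.

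5.2. THEOREM. *There is an absolute constant $K_0$ with the following property. Given any $\mu_1,\dots,\mu_n\in\mathcal M$, set*
$$
\tau=\inf\Big\{r>0:\sum_jD_r(\mu_j)\le K_0\Big\},\qquad\varepsilon=\max_jD_\tau(\mu_j).
$$
*Then, for every $*$-infinitely divisible $\nu$,*
$$
d_K(\mu_1\boxplus\cdots\boxplus\mu_n,\nu')\le C\Big(\varepsilon+\omega\big(d_K(\mu_1*\cdots*\mu_n,\nu)\big)\Big).
$$

*Proof.* Choose $K_0\ge10$ so that $CK_0^{-1/2}\le c(2)/2$, where $C$ is the constant in (5.2). Put $\delta=d_K(\mu_1*\cdots*\mu_n,\nu)$. We may assume that $\varepsilon$ and $\delta$ are below any prescribed absolute constant. After translations, we may also assume that $0$ is a $\tau$-center of every $\mu_j$.

Let $\alpha$ be the accompanying law with centers zero. If $\tau>0$, then $\sum_jD_\tau(\mu_j)=K_0$. Thus (2.2) and Theorem 3.3(2) give
$$
d_K(\mu_1\boxplus\cdots\boxplus\mu_n,\alpha')\le C\varepsilon .
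$$

Apply Lemma 5.1 with $\nu_0=\alpha$ and $\nu_1=\nu$. Fix $z$ and $s$, and write $w=w_s$. We claim that $|w|>\tau$. This is clear if $\tau=0$. If $\tau>0$, then $V_\tau(\alpha)\ge K_0/2>2$. Also $Q(\nu,\tau)\le c(2)/2+2\delta<c(2)$, so $V_\tau(\nu)>2$ by (i). Hence $V_\tau(\nu_s)>2$. On the other hand, (5.1) and the inequality $|w-x|^2\le2(|w|^2+x^2)$ give $V_{|w|}(\nu_s)<2$. The claim follows.

Dilate all the measures, together with $z$, by the factor $1/|w|$. This changes none of $\varepsilon$, $\delta$, and $(A_1-A_0)h_w$. We may therefore assume that $|w|=1$ and $\tau<1$. By (2.2), the first three conditions in (4.3) hold with $\varepsilon_j=D_\tau(\mu_j)$ and any $K\ge K_0$. By (ii),
$$
Q(\nu,1)\ge c(K_0)-2\delta\ge c(K_0)/2,
$$
so $\sigma(\mathbf R)=V_1(\nu)\le C$ by (5.2). Thus (4.3) holds with an absolute constant $K$.

Condition (4.4) holds with $T^{-2}=\theta^{-1}(\varepsilon+1/\log(1/\delta))\le1$. (If $\varepsilon=\delta=0$, it holds for every $T$.) Proposition 4.3 gives
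$$
|(A_1-A_0)h_w|\le C(\varepsilon+\omega(\delta)).
$$
This bound is independent of $z$ and $s$. Lemma 5.1 and (2.1) now show that $d_K(\alpha',\nu')\le C(\varepsilon+\omega(\delta))$. $\square$

*Proof of the inequality in Theorem 1.2.* For equal summands we have $\varepsilon\le K_0/n$ in Theorem 5.2. This settles the case of $d_K$.

Let now $\delta=d_L(\mu^{*n},\nu)$. We may assume that $0<\delta\le1/4$. Denote by $\mathcal N_a$ the centered Gaussian law of variance $a$, and set $\tilde\mu=\mu*\mathcal N_{\delta/n}$ and $\tilde\nu=\nu*\mathcal N_\delta$. Then $d_L(\tilde\mu^{*n},\tilde\nu)\le\delta$, and $\tilde\nu$ has density at most $\delta^{-1/2}$. Hence $d_K(\tilde\mu^{*n},\tilde\nu)\le2\sqrt\delta$, and the first case gives
$$
d_K(\tilde\mu^{\boxplus n},\tilde\nu')\le C(1/n+\omega(\delta)).
$$

The law $\tilde\nu'$ is the free convolution of $\nu'$ with a semicircle law of radius $2\sqrt\delta$. Thus $d_L(\tilde\nu',\nu')\le2\sqrt\delta$.

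Finally, take free copies $(X_j,Y_j)$ of a commuting pair with joint law $\mu\otimes\mathcal N_{\delta/n}$. The variable $Y=\sum_jY_j$ has second moment $\delta$. It is therefore the sum of an operator of norm at most $\delta^{1/3}$ and one whose support has trace at most $\delta^{1/3}$. Hence $d_L(\tilde\mu^{\boxplus n},\mu^{\boxplus n})\le2\delta^{1/3}$. The three estimates prove the inequality. $\square$

5.3. COROLLARY. *For $d=d_K$ or $d_L$ and all $*$-infinitely divisible $\nu_0,\nu_1$,*
$$
d(\nu_0',\nu_1')\le C\,\omega(d(\nu_0,\nu_1)).
$$

*Proof.* Let $\mu^{*n}=\nu_0$. Apply Theorem 1.2 with $\nu=\nu_0$ and with $\nu=\nu_1$, and let $n\to\infty$. $\square$

## 6. Optimality of the estimates

We will use two elementary facts. First, integration by parts gives
$$
|G_\mu(z)-G_\nu(z)|\le\pi d_K(\mu,\nu)/\Im z.\tag{6.1}
$$
Second,
$$
\phi_{\nu'}(w)-\phi_{\nu'}(\tilde w)=-(w-\tilde w)\int\frac{1+x^2}{(w-x)(\tilde w-x)}\,d\sigma(x).\tag{6.2}
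$$
By (6.2), the Schwarz inequality, and the calculation in (5.1), the map $w\mapsto w+\phi_{\nu'}(w)$ is injective on the part of $\mathbf C^+$ that it sends into $\mathbf C^+$. Its inverse is $F_{\nu'}$.

The following example is built on the classical observation, going back to Hinčin, that distinct characteristic functions may agree on an interval.

6.1. PROPOSITION. *For every $T\ge1$ there are $*$-infinitely divisible laws with*
$$
d_K(\nu_0,\nu_1)\le e^{-T^2/2},\qquad d_K(\nu_0',\nu_1')\ge cT^{-2}.
$$

*Proof.* Let
$$
\hat\nu_0(t)=\exp\big(-t^2/2-|t|/T\big),\qquad\hat\nu_1(t)=\exp\big(-t^2/2-\min\{|t|/T,1\}\big).
$$
The second law is the convolution of a Gaussian with the compound Poisson law whose jumps have the Fejér density $(1-\cos Tx)/(\pi Tx^2)$. The two transforms agree on $[-T,T]$, and Fourier inversion gives the first inequality.

From (4.2) and the formula $(w-x)^{-1}=-i\int_0^\infty e^{i(w-x)t}dt$, we find
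$$
\phi_{\nu_0'}(w)=\frac1w-\frac iT,\qquad\phi_{\nu_1'}(w)=\frac1w-\frac iT+\frac{ie^{iTw}}T .
$$
Put $w_1=2+3i/T$ and $z=w_1+\phi_{\nu_1'}(w_1)$. Then $\Im z\ge(9/4-1-e^{-3})/T\ge1/T$, so $F_{\nu_1'}(z)=w_1$.

The point $w_0=F_{\nu_0'}(z)$ satisfies $w_0+1/w_0=z+i/T$, whence $1<|w_0|\le C$. Moreover,
$$
(w_0-w_1)\Big(1-\frac1{w_0w_1}\Big)=\frac{ie^{iTw_1}}T,
$$
so $|w_0-w_1|\ge e^{-3}/(2T)$. Thus $|G_{\nu_0'}(z)-G_{\nu_1'}(z)|\ge c/T$, and (6.1) gives the second inequality. $\square$

*Proof of the second part of Theorem 1.2.* Let $E$ be the supremum of $d_K(\mu^{\boxplus n},\nu')$ over all pairs with $d_K(\mu^{*n},\nu)\le\delta$.

Take first for $\mu$ and $\nu$ the Poisson laws with means $1/(2n)$ and $1/2$, so that $\mu^{*n}=\nu$. Both $\mu^{\boxplus n}$ and $\nu'$ are supported in $[0,\infty)$. We have $\nu'(\{0\})=1/2$, while
$$
\mu^{\boxplus n}(\{0\})\ge1-n(1-e^{-1/(2n)})\ge\frac12+\frac1{12n}.
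$$
Hence $E\ge1/(12n)$.

Next use Proposition 6.1, with $T^2=2/\omega(\delta)$ if $\delta>0$, and take $\mu^{*n}=\nu_0$ and $\nu=\nu_1$. The inequality already proved gives $d_K(\mu^{\boxplus n},\nu_0')\le C/n$, so $E\ge c\,\omega(\delta)-C/n$. The two lower bounds together give $E\ge c(1/n+\omega(\delta))$.

When two fixed measures are dilated by a factor tending to infinity, their Lévy distance tends to their Kolmogorov distance and never exceeds it. The result therefore holds for $d_L$ as well. $\square$

Proposition 6.1 and the same dilation show that Corollary 5.3 is optimal.

To see that there is no uniform converse, let $\mu$ be the Poisson law with mean $1/n$. Let $\nu$ be the Poisson law with mean $1$, dilated by $1+1/n$. Both $\mu^{\boxplus n}$ and $\nu'$ converge to the free Poisson law of rate one, which has no atoms. Thus $d_K(\mu^{\boxplus n},\nu')\to0$, and likewise $d_K((\mu^{*n})',\nu')\to0$, whereas $d_K(\mu^{*n},\nu)\ge1/e$. Dilation gives corresponding examples for $d_L$.

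It remains to prove the lower bounds in Theorems 1.3 and 1.4.

6.2. PROPOSITION. *Let $n\ge2$, $p=1/n$, and $\mu=(1-p)\delta_0+p\delta_1$. Then $d_K(\mu^{\boxplus n},\rho)\ge c/n$ for every $\boxplus$-infinitely divisible $\rho$.*

*Proof.* We have $z-F_\mu(z)=pz/(z-1+p)$. The function $\phi=\phi_{\mu^{\boxplus n}}=n\phi_\mu$ therefore satisfies
$$
H(w):=\frac{1-p}{\phi(w)-1}=w-1+p+p\,\phi(w).
$$
In particular, $\phi(w)=1+(1-p)/w+O(|w|^{-2})$ near infinity, uniformly in $n$. It follows that
$$
\frac{\Im H(iy)}y=1-\frac{p(1-p)}{y^2}+O\Big(\frac p{y^3}\Big).
$$
We can thus fix a large absolute constant $R$ such that
$$
\frac{\Im H(2iR)}{2R}-\frac{\Im H(iR)}R\ge cp.\tag{6.3}
$$

Let $\eta=d_K(\mu^{\boxplus n},\rho)$, which we may assume to be small. For $y\in\{R,2R\}$ put $z=iy+\phi(iy)$ and $\tilde w=F_\rho(z)$. By (6.1), $\tilde w=iy+O(\eta)$, and hence $\phi_\rho(\tilde w)=z-\tilde w=\phi(iy)+O(\eta)$. By (5.1) and (6.2), $|\phi_\rho'|\le4$ on the disk $|w-\tilde w|\le\Im\tilde w/2$. Therefore $\phi_\rho(iy)=\phi(iy)+O(\eta)$.

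The function $\tilde H=(1-p)/(\phi_\rho-1)$ thus differs from $H$ by $O(\eta)$ at $iR$ and $2iR$. But $\tilde H$ maps $\mathbf C^+$ into itself, so $\Im\tilde H(iy)/y$ is nonincreasing, by the Nevanlinna representation. Comparison with (6.3) gives $\eta\ge cp$. $\square$

This completes the proof of Theorem 1.3.

Finally, let $\mu_a$ be the dilation of the same measure $\mu$ by a factor $a>0$. It satisfies the hypothesis of Theorem 1.4 with $\varepsilon=1/n$. For every $\boxplus$-infinitely divisible $\rho$,
$$
\frac cn\le d_K(\mu_a^{\boxplus n},\rho)\le d_L(\mu_a^{\boxplus n},\rho)+Q(\mu^{\boxplus n},1/a).
$$
Since $\mu$ has no atom of mass greater than $1-1/n$, the law $\mu^{\boxplus n}$ has no atoms [4]. The last term therefore tends to zero as $a\to\infty$. For large $a$ we get $d_L(\mu_a^{\boxplus n},\rho)\ge c\varepsilon/2$ for all such $\rho$, which completes the proof of Theorem 1.4.

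## REFERENCES

[1] M. ANSHELEVICH and J. D. WILLIAMS, Limit theorems for monotonic convolution and the Chernoff product formula, Int. Math. Res. Not. (2014), 2990–3021.

[2] T. V. ARAK and A. YU. ZAITSEV, *Uniform Limit Theorems for Sums of Independent Random Variables*, Proc. Steklov Inst. Math. **174**, 1988.

[3] O. E. BARNDORFF-NIELSEN and S. THORBJØRNSEN, Self-decomposability and Lévy processes in free probability, Bernoulli **8** (2002), 323–366.

[4] S. T. BELINSCHI and H. BERCOVICI, Atoms and regularity for measures in a partially defined free convolution semigroup, Math. Z. **248** (2004), 665–674.

[5] H. BERCOVICI and V. PATA, Stable laws and domains of attraction in free probability theory, with an appendix by P. Biane, Ann. of Math. **149** (1999), 1023–1060.

[6] H. BERCOVICI and D. VOICULESCU, Free convolution of measures with unbounded support, Indiana Univ. Math. J. **42** (1993), 733–773.

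[7] H. BERCOVICI, J.-C. WANG, and P. ZHONG, Superconvergence to freely infinitely divisible distributions, arXiv:1510.03393.

[8] P. BIANE, Processes with free increments, Math. Z. **227** (1998), 143–174.

[9] G. P. CHISTYAKOV and F. GÖTZE, Limit theorems in free probability theory. I, Ann. Probab. **36** (2008), 54–90.

[10] ———, Free infinitely divisible approximations of $n$-fold free convolutions, in *Prokhorov and Contemporary Probability Theory*, Springer, 2013.

[11] ———, Approximation of free convolutions by free infinitely divisible laws, arXiv:2010.06516.

[12] C. G. ESSEEN, On the concentration function of a sum of independent random variables, Z. Wahrsch. Verw. Gebiete **9** (1968), 290–308.

[13] M. T. GAXIOLA and A. JARAMILLO, Non-commutative law of rare events, arXiv:2608.22175.

[14] A. JARAMILLO and J. VAZQUEZ-BECERRA, Distributional comparison for non-commutative infinitely divisible probability measures, arXiv:2606.30364.

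[15] A. N. KOLMOGOROV, Two uniform limit theorems for sums of independent random variables, Theory Probab. Appl. **1** (1956), 384–394.

[16] L. LE CAM, On the distribution of sums of independent random variables, in *Bernoulli, Bayes, Laplace*, Springer, 1965, 179–202.

[17] M. MAEJIMA and N. SAKUMA, The Berry-Esseen estimate in the free central limit theorem, arXiv:2608.05866.

[18] A. NICA and R. SPEICHER, On the multiplication of free $N$-tuples of noncommutative random variables, Amer. J. Math. **118** (1996), 799–837.

[19] V. V. PETROV, *Sums of Independent Random Variables*, Springer, 1975.

[20] A. YU. ZAITSEV, An example of a distribution whose set of $n$-fold convolutions is uniformly separated from the set of infinitely divisible laws in the sense of the variation distance, Theory Probab. Appl. **36** (1991), 419–425.

[21] A. YU. ZAITSEV and T. V. ARAK, On the rate of convergence in the second Kolmogorov's uniform limit theorem, Theory Probab. Appl. **28** (1984), 351–374.
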